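\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sI}{\mathcal I}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fq}[1]{\langle #1\rangle}
\newcommand{\uu}{\mathsf u}
\newcommand{\vv}{\mathsf v}
\newcommand{\tA}{\widetilde A}
\newcommand{\tD}{\widetilde D}
\newcommand{\tE}{\widetilde E}

\title{K3 surfaces of zero entropy and short dual vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yu and Brandhorst--Mezzedimi proved by computer that exactly $193$ lattices occur as N\'eron--Severi lattices of projective K3 surfaces of zero entropy with infinite automorphism group. We prove this classification by hand in Picard numbers at most $4$ and at least $11$, and in all Picard numbers when the invariant fibration has no section. This accounts for $75$ lattices. We reduce the remaining cases to an elementary finite search, which we do not carry out.
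\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The entropy of an automorphism of a complex projective K3 surface $X$ is the logarithm of its spectral radius on ${\rm NS}(X)$. The surface has \emph{zero entropy} if this number vanishes for every automorphism. By the Torelli theorem, both this property and the finiteness of ${\rm Aut}(X)$ can be read from ${\rm NS}(X)$. Let $\sI$ be the set of N\'eron--Severi lattices of the surfaces of zero entropy with infinite automorphism group.

Nikulin found the $2$-elementary members of $\sI$ and those of rank $3$, and asked for the whole list \cite{Ni81,Ni99,Ni14}. Oguiso \cite{Og07} characterized these surfaces by an invariant genus one fibration and excluded rank $20$. Mezzedimi \cite{Me21} excluded rank $19$ and treated fibrations with a section and no reducible fibers. Finally Yu \cite[Theorem 1.1]{Yu} and, independently, Brandhorst--Mezzedimi \cite{BM} showed that $\sI$ has $193$ members. Both proofs draw candidates from the table of one-class genera \cite{LK13} and from an enumeration of overlattices of root lattices. Both decide the surviving candidates by machine, using the Borcherds--Shimada algorithm \cite{Sh15}.

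Let $M$ be an even positive definite lattice and put $q(v)=v^2/2$. We write $L(M)=U\oplus M(-1)$ as the set of triples $(v;a,b)\in M\times\Z\times\Z$, with
$$(v;a,b)\cdot(v';a',b')=ab'+a'b-v\cdot v'.$$
If $k\ge1$ divides all inner products in $M$, then $q$ is additive modulo $k$, and we put
$$L(M,k)=\{(v;a,b)\mid a+b\equiv q(v)\bmod k\}.$$
Call $M$ \emph{good} if its roots do not span $M_\Q$ and the group of a Weyl chamber of $L(M)$ has zero entropy. Let $\mu(M)$ be the square of the covering radius of $M$.

\begin{theorem}\label{main1}
\begin{enumerate}
\item Every member of $\sI$ is isometric to $L(M,k)$ for a unique good $M$ and a unique $k$. The invariant fibration has a section exactly when $k=1$.
\item If $M$ is good, then either $M^*$ has minimal norm at least $1/2$, or $M=T+\Z v$, where $2<{\rm dist}(v,T_\R)^2\le50$ and $T$ is good or is a (possibly zero) root lattice with $\mu(T)<2$.
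\item The good lattices of rank at most $8$ can be listed by a terminating procedure which consists of the recursion \textup{(2)} and a covering test for Euclidean balls.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
The members of $\sI$ which have rank at most $4$, or rank at least $11$, or $k>1$, are exactly the $75$ lattices in the Appendix.
\end{theorem}

\emph{This falls short of a new proof of the full classification.} The other $118$ lattices of \cite{Yu} are the $L(M)$ with $M$ good of rank $3$ to $8$. Theorem \ref{main1} applies to them, but we have not run the procedure. Their enumeration still rests on \cite{Yu,BM}.

The main idea is to use vectors $\lambda\in M^*$ with $0<\lambda^2<1/2$. The sublattice test of \cite[Theorem 3.6]{Me21} and \cite[Theorem 4.1]{Yu} shows that zero entropy passes to $L(\lambda^\perp)$. We observe that much more holds: a chamber of $L(\lambda^\perp)$ has only one cusp. In rank at least $8$ this leaves four choices for $\lambda^\perp$. If no such $\lambda$ exists and $\rk M\ge4$, Meyer's theorem shows that the discriminant form misses the interval $(0,1/2)$, and such forms are easy to list. The normal form $L(M,k)$ replaces the critical sublattices of \cite{Yu}.

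Besides standard facts on lattices and K3 surfaces, we quote the criterion in Theorem \ref{crit}, Nikulin's result on $2$-elementary lattices, three surfaces of Artebani--Sarti, and Oguiso's result in rank $20$. None of these needs a computer.

Several techniques are borrowed. Roots are viewed as balls in \cite{Co83,Bo90}; see also \cite[Section 3]{Me21}. The overlattice that starts the proof of Theorem \ref{normal} occurs in \cite{Ke00,Yu,BM}. Classes modulo $2$ are used for a related covering problem in \cite{Ne03}, and Lemma \ref{meyer} is close to \cite[Lemma 6.1]{FOY}. Lemma \ref{over} is \cite[Theorem 3.6]{Yu}, stated for cusps and given a different proof. Lemma \ref{diagram} is a form of Vinberg's criterion \cite{Vi75}. We construct lattices in a given genus by the Kneser--Nishiyama method \cite{Nis96}.

In rank $3$, the rational points of $M_\R$ with denominator at most $5$ detect whether $M$ is good. It would be useful to have an a priori bound of this size in every rank.

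\section{Lattices and root balls}

In this section we fix notation, express zero entropy as a covering property, and prove the normal form.

\subsection*{Definite lattices}
All lattices are even. Definite lattices, including $A_n,D_n,E_n$, are positive definite, and their roots have norm $2$. Juxtaposition of root lattices means orthogonal sum, and $[d]$ has rank one and determinant $d$. We call $M$ \emph{full} if its roots span $M_\Q$, and \emph{deficient} otherwise. It is \emph{maximal} if it has no proper even overlattice. For $v\in M$, let $t(v)$ be the minimum of $q$ on $v+2M$. Both $t$ and $\mu$ are additive on orthogonal sums. By \cite[Chapter 4]{CS99},
$$\mu(A_{n-1})=\tfrac1n\lfloor n^2/4\rfloor,\quad \mu(D_n)=\tfrac n4,\quad \mu(E_6)=\tfrac43,\quad\mu(E_7)=\tfrac32,\quad\mu(E_8)=1 .$$

A root lattice $R$ without $E_8$ components has a deep hole $g\in R^*$ with $g^2=\mu(R)$. If $\mu(R)<7/2$, we put
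$$R^\sharp=R+\Z(g+\tau),\qquad \tau\perp R,\quad\tau^2=4-\mu(R).$$
This lattice has determinant $\tau^2\det R$. Its roots are those of $R$, so it is deficient.

\subsection*{Discriminant forms}
We use \cite{Ni80} freely. The form $A_M=M^*/M$ takes the values $x^2$ modulo $2$. It determines $\rk M$ modulo $8$, and together with the rank it determines the genus. We have $L(M)\cong L(N)$ exactly when $M$ and $N$ are in the same genus.

Every form is a sum of cyclic blocks $\fq c$, whose generator has value $c$, and of blocks $\uu_{2^j},\vv_{2^j}$ on $(\Z/2^j)^2$, with values $2^{1-j}xy$ and $2^{1-j}(x^2+xy+y^2)$. Comparing signatures shows that rank and determinant fix the genus for the determinants $3,5,6,7,10,11$, for $4$ in odd rank, and for $8$ in even rank. For determinant $12$ in odd rank one also needs the $3$-part.

\subsection*{Cusps}
Roots of a hyperbolic lattice $L$ have square $-2$. A \emph{cusp} is a rational isotropic ray in the closed positive cone. If $f$ is its primitive generator, we call the cusp full or deficient when $(f^\perp/\Z f)(-1)$ is so.

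\begin{theorem}[{\cite[Theorem 1.4]{Og07}, \cite[Theorem 1.3, Proposition 3.2]{BM}}]\label{crit}
A cusp in a closed Weyl chamber has infinite stabilizer in the group of the chamber exactly when it is deficient. The group is infinite and of zero entropy exactly when the closed chamber contains one and only one deficient cusp.
\end{theorem}

As in \cite{BM}, we then call $L$ a \emph{Borcherds lattice}. Two cusps $f,f'$ lie in a common closed chamber unless some root $r$ \emph{separates} them, that is, $r\cdot f>0>r\cdot f'$. Call $L$ \emph{admissible} if any two distinct deficient cusps are separated. Thus $L$ is Borcherds exactly when it is admissible and has a deficient cusp. The deficient cusps then form one orbit under the Weyl group.

\subsection*{Root balls}
In $L(M)$ put $e=(0;0,1)$. The other cusps are $f_x=(x;1,q(x))$ with $x\in M_\Q$. A vector $r=(v;a,b)$ is a root when $q(v)=ab+1$, and $a=r\cdot e$ is its \emph{height}. For roots of positive height,
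\begin{equation}\label{prod}
r\cdot f_x=\frac{q(ax-v)-1}{a},\qquad r\cdot r'=\frac{q(a'v-av')-a^2-a'^2}{aa'} .
\end{equation}
The \emph{open ball} of $r$ is $\{x\in M_\R\mid q(ax-v)<1\}$, with center $v/a$. It contains $x$ exactly when $r$ separates $e$ from $f_x$. The balls of $L(M)$ of a given height are permuted by ${\rm O}(M)$ and by translations in $M$. We shall often use two remarks.
\begin{itemize}
\item[(B1)] The cusp $f_x$ is full exactly when the vectors $ax-v$, for the roots $(v;a,b)$ orthogonal to $f_x$, span $M_\Q$. These vectors have $q=1$.
\item[(B2)] Let $M_1\supseteq M$ be an even overlattice. If $x$ lies in an open ball of height $a$ and $ax\in M_1$, then $x$ is its center and has order $a$ modulo $M_1$.
\end{itemize}
For (B1), the map $(v;a,b)\mapsto ax-v$ identifies $f_x^\perp/f_x$ with $M(-1)$ over $\Q$. For (B2), $q(ax-v)<1$ forces $v=ax$. If $j\mid a$ and $v\in jM_1$, then $j$ divides $q(v)-ab=1$.

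\begin{lemma}\label{cover}
Let $M$ be deficient and let $L\subseteq L(M)$ have finite index. If $L$ is Borcherds, every $x$ with $f_x$ deficient in $L$ lies in the open ball of a root of $L$. If closed balls of roots of $L$ of bounded height cover $M_\R$, then $L$ is Borcherds.
\end{lemma}

\begin{proof}
The first claim holds because $e$ is deficient. For the second, let $x\in M_\Q$ lie in no open ball. The covering is locally finite, so the closed balls whose boundary contains $x$ cover a neighborhood of $x$. Their radii at $x$ span $M_\R$, since a line through $x$ orthogonal to all of them would meet these balls only in $x$. By (B1), $f_x$ is full. So $e$ is the only deficient cusp of a closed chamber containing it.
\end{proof}

The lattice $L(M,k)$ contains every root $(w;1,q(w)-1)$ of height one. Hence
\begin{equation}\label{radius}
M\text{ deficient and }\mu(M)\le2\quad\Longrightarrow\quad\text{every }L(M,k)\text{ is Borcherds.}
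\end{equation}

\begin{theorem}\label{normal}
Every Borcherds lattice $L$ is isometric to $L(M,k)$ for a unique good $M$ and a unique $k$.
\end{theorem}

\begin{proof}
Let $f$ be the primitive generator of a deficient cusp. Write $f\cdot L=k\Z$ and $f^\perp/\Z f=M(-1)$. These data do not depend on $f$, which gives uniqueness. The lattice $L+\Z f/k$ is even, and we may identify it with $L(M)$ so that $e=f/k$. Its deficient cusps are deficient in $L$, hence are separated. So $M$ is good.

Let $w\in M$. Since $e$ and $f_w$ span a copy of $U$ with complement $M(-1)$, the cusp $f_w$ is deficient. So $w$ lies in an open ball of $L$, and (B2) gives $(w;1,q(w)-1)\in L$. Now $L$ is the kernel of a homomorphism $\varphi:L(M)\to\Z/k$ with $\varphi(e)=1$. Taking $w=0$ gives $\varphi(0;1,0)=1$, and then $\varphi(w;0,0)=-q(w)$ for all $w$. Thus $q$ is additive modulo $k$, and $L=L(M,k)$.
\end{proof}

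\subsection*{Alcoves}
Let $R$ be the root sublattice of $M$, and let $\Delta$ be the product of a closed alcove of $R$ at $0$ with $R_\R^\perp$. The walls of $\Delta$ correspond to the simple roots of height $0$ of a chamber of $L(M)$ whose closure contains $e$. We call these roots \emph{fiber roots}; they form the extended Dynkin diagram of $R$. The roots of height one with center in $\Delta$ are simple as well, by Vinberg's algorithm. Geometrically they are the sections.

\section{Short dual vectors}

A vector $\lambda\in M^*$ is \emph{short} if $0<\lambda^2<1/2$. A \emph{short value} of $A_M$ is a value in $(0,1/2)$ modulo $2$. By Cauchy--Schwarz, a short vector is orthogonal to every root. We call $T$ \emph{tight} if the open balls of $L(T)$ cover $T_\Q$. Equivalently, all cusps of $L(T)$ are conjugate under the Weyl group. In this section we show that short vectors cut out tight lattices, and we classify the tight lattices of large rank.

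\begin{lemma}\label{descent}
Let $M$ be good and let $\lambda\in M^*$ be short and primitive.
\begin{enumerate}
\item The lattice $T=\lambda^\perp\subset M$ is tight.
\item If $p\ge2$ is an integer with $\lambda^2<1/(2p^2)$, then $q(v)\equiv1\bmod p$ whenever $\lambda\cdot v$ is prime to $p$.
\item We have $\lambda^2\ge1/50$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in T_\Q$. If a root $(w;a,b)$ has $q(ax-w)\le1$, then $|\lambda\cdot w|=|\lambda\cdot(ax-w)|<1$, so $w\in T$. By (B1), $f_x$ is deficient. Hence $x$ lies in an open ball, and this ball belongs to $L(T)$.

(2) Put $x=v/p$. If $q(ax-w)\le1$, then $\lambda\cdot(ax-w)$ lies in $\frac1p\Z$ and has absolute value less than $1/p$. So it vanishes, and $p\mid a$. Again $f_x$ is deficient and $x$ lies in an open ball. By (B2), its root is $(v;p,b)$.

(3) Otherwise take $\lambda\cdot v=1$ and apply (2) to $v$ and $2v$. This gives $q(v)\equiv4q(v)\equiv1\bmod5$, which is absurd.
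\end{proof}

\begin{lemma}\label{meyer}
If $\rk M\ge4$ and $A_M$ has a short value, then $L(M)$ has a deficient cusp. If moreover $M$ is good, then $M^*$ contains a short vector.
\end{lemma}

\begin{proof}
Take $u\in M^*$ with $u^2=\delta+2b$, where $0<\delta<1/2$ and $b\in\Z$. Then $\xi=(u;1,b)\in L(M)^*$ has square $-\delta$. The lattice $\xi^\perp$ is indefinite of rank at least $5$, so it contains a cusp $f$ by Meyer's theorem. Now $\xi$ defines a short dual vector of $(f^\perp/\Z f)(-1)$, which is therefore deficient. If $M$ is good, $f$ is conjugate to $e$, and this lattice is $M$.
\end{proof}

\begin{lemma}\label{tight}
Let $T$ be tight, with root sublattice $R$.
\begin{enumerate}
\item $T$ is maximal, and contains every even positive definite lattice of rank at most $\rk T-3$.
\item If $v\notin2T$ and $q(v)$ is even, then $t(v)=2$.
\item $\mu(R)<2$. Consequently $T$ is good or $T=R$.
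\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (B2), a vector of an overlattice which lies in an open ball belongs to $T$. So $T$ is maximal. It is alone in its genus, since all cusps are conjugate. By Hasse--Minkowski, a lattice of rank at most $\rk T-3$ embeds in $T_\Q$, hence in a maximal even lattice of $T_\Q$. All such maximal lattices lie in one genus.

(2) Let $v/2$ lie in the open ball of $(w;a,b)$. If $a$ were even, (B2) would make $q(v)$ odd. So $av-2w\in v+2T$, and $q(av-2w)<4$.

(3) Let $x$ be a vertex of the alcove with $x^2=\mu(R)$. Consider the simple root $(0;1,-1)$ and the fiber roots orthogonal to $f_x$. Their real span contains $(x;1,x^2-1)$, of square $\mu(R)-2$. If this is nonnegative, their diagram contains an affine diagram through $(0;1,-1)$. Its null vector is a second cusp of the chamber, a contradiction. Finally, $\mu(R)<2$ makes $R$ maximal. So $T=R$ if $T$ is full, and otherwise $T$ is good.
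\end{proof}

\begin{theorem}\label{tight8}
A tight lattice $T$ of rank at least $8$ is $E_8$, $A_1E_8$, $A_2E_8$ or $E_7^\sharp$.
\end{theorem}

\begin{proof}
The root sublattice $R$ contains $D_5$, $A_5$, $A_1A_2^2$ and $A_1^5$. Since $\mu(R)<2$, containing $D_5$ leaves
$$D_5,\ A_1D_5,\ A_2D_5;\quad D_6,\ D_7;\quad E_6;\quad A_1E_6,\ E_7,\ E_8,\ A_1E_8,\ A_2E_8 .$$
The first three groups fail to contain $A_5$, $A_1A_2^2$ and $A_1^5$ respectively. We apply Lemma \ref{tight}(2) to the last group.

Suppose $T=E_8\oplus N$. Since $t$ takes the values $1$ and $2$ on $E_8$, every nonzero class of $N/2N$ has $t=1$. Then $q$ is anisotropic modulo $2$, so $\rk N\le2$ and $N=0,A_1$ or $A_2$.

Suppose $R=E_7$. Let $B=R^\perp\subset T$ and let $\Lambda$ be the projection of $T$ to $B_\Q$, so that $[\Lambda:B]\le2$. If $w\in B\setminus2\Lambda$, choose $y\in E_7\setminus2E_7^*$ with $q(y+w)$ even. Every vector of $y+w+2T$ has nonzero components in $E_7$ and in $B$, so it has norm at least $6$. This is impossible. Hence $B=2\Lambda$ has rank one, and $T=E_7+\Z(g+\tau)$ with $g^2=3/2$ and $\tau^2\ge5/2$. As $q$ takes an even value on $g+\tau+E_7$, some vector of norm $4$ has odd $\tau$-coordinate. Thus $\tau^2=5/2$.

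Suppose $R=A_1E_6$. As $D_6\not\subset R$, the rank is $8$, and $T=R+\Z v$. The squared distance between consecutive layers $jv+R$ is at least $4-11/6$. So, up to sign, the vectors of norm $4$ in odd layers are shortest vectors of $v+R$. There are at most $2\cdot27=54$ of them. But $q$ is even on at least $2\cdot28=56$ classes of $v+R$ modulo $2R$, because the bilinear form on $E_6/2E_6$ is nondegenerate. This is a contradiction.
\end{proof}

\section{Tests for zero entropy}

We collect three necessary conditions, a comparison lemma and a sufficient condition.

\subsection*{Genus test}
If a genus contains two non-isometric deficient lattices $M$ and $M'$, then $L(M)$ has two non-conjugate deficient cusps. So it is not admissible. This test is well known.

\subsection*{Overlattice test}
\begin{lemma}\label{over}
If $M$ is good and $M_1$ is a proper even overlattice, then $L(M_1)$ has no deficient cusp.
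\end{lemma}

\begin{proof}
Take $x\in M_1\setminus M$. By (B2) it lies in no open ball of $L(M)$, so $f_x$ is full. In $L(M_1)$ both $f_x$ and $e$ have quotient $M_1(-1)$, so $e$ is full there. A deficient cusp of $L(M_1)$ would be deficient in $L(M)$, and hence conjugate to $e$.
\end{proof}

\subsection*{Torsion test}
\begin{lemma}\label{torsion}
Let $M$ be deficient and $L(M,k)$ Borcherds. Let $p\in\{2,3\}$, and let $t$ be the minimum of $q$ on a nonzero class of $M/pM$.
\begin{enumerate}
\item If $t>p^2$, then $t\equiv1\bmod p$. If also $p=2$, then $k$ divides $(t-3)/2$.
\item If $t=p^2$, the shortest vectors of the class and the roots of $M$ span $M_\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be shortest in the class and put $x=v/p$. Suppose a root $(w;a,b)$ has $q(ax-w)\le1$. If $p\nmid a$, then $p(ax-w)\in\pm v+pM$ has $q\le p^2$. If $p\mid a$, then $ax-w$ is zero or a root of $M$. So if $t>p^2$, or if (2) fails, $f_x$ is deficient by (B1). By (B2), the open ball containing $x$ belongs to $(v;p,(t-1)/p)$. This vector must lie in $L(M,k)$, which gives both claims.
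\end{proof}

\subsection*{Replacing $A_2$ by $A_1$}
\begin{lemma}\label{A2}
If $L(N\oplus A_2)$ is admissible, so is $L(N\oplus A_1)$.
\end{lemma}

\begin{proof}
The second lattice is the fixed lattice of the reflection $\sigma$ exchanging the simple roots $\alpha_1,\alpha_2$ of $A_2$. Let $r$ be a root and put $j=r\cdot(\alpha_1-\alpha_2)/3\in\Z$. The projection $(r+\sigma r)/2$ has square $-2+3j^2/2$. If $r$ is orthogonal to a cusp of the fixed lattice, or separates two of them, this square is not positive. Then $|j|\le1$, and $r$ or $r+\sigma r$ is a root of the fixed lattice. Hence deficient cusps of the fixed lattice are deficient in the large one, and separation descends.
\end{proof}

\subsection*{Diagram test}
Let $S$ consist of the fiber roots of $L(M)$ and of some roots of bounded positive height with centers in $\Delta$. Assume that distinct members of $S$ have nonnegative product, and that $\Delta$ lies within bounded distance of these centers. Put
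$$Q=\{z\in L(M)_\R\mid z\cdot e=1,\ z\cdot r\ge0\text{ for all }r\in S\}.$$

\begin{lemma}\label{diagram}
The closed balls of $S$ cover $\Delta$ if the following hold for every $z\in Q$.
\begin{enumerate}
\item[(a)] Any two members of $S\cap z^\perp$ have product at most $2$.
\item[(b)] Every connected affine subdiagram of $S\cap z^\perp$ is a component of an affine subdiagram of $S$ of total rank $\rk M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q=\{(x;1,b)\mid x\in\Delta,\ b\ge h(x)\}$, where $h$ is piecewise linear with compact pieces. A point $x$ is uncovered exactly when $h(x)<q(x)$. As $h-q$ is concave on each piece, an uncovered point yields a vertex $z$ of $Q$ with $z^2<0$. Then $S\cap z^\perp$ spans the indefinite space $z^\perp$. By (a) it contains a connected affine diagram, with null vector $f\perp z$. Each component given by (b) has a null vector proportional to $f$ with positive coefficients, so all its nodes are orthogonal to $z$. These nodes span $f^\perp$. Thus $z\in\R f$, contradicting $z^2<0$.
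\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

The members of $\sI$ are the Borcherds lattices which embed primitively in the K3 lattice. If $n$ is the rank and $l$ the length of the discriminant group, then $n+l\le22$ is necessary for such an embedding. The condition $n+l\le20$ is sufficient \cite[Corollary 1.12.3]{Ni80}. It holds for $n\le10$ and for every lattice in the Appendix.

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) is Theorem \ref{normal}. Part (2) follows from Lemmas \ref{descent} and \ref{tight}(3), since the squared distance is $1/\lambda^2$.

For (3), a lattice of rank $m\le8$ without short dual vectors has determinant at most $4^m$, as Hermite's constant is at most $2$. So (2) gives finitely many candidates in each rank. For a deficient candidate $M$ and $h=1,2,\dots$, ask two questions:
\begin{enumerate}
\item[(i)] Do the closed balls of height at most $h$ cover $M_\R$?
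\item[(ii)] Is there an $x\in\frac1hM$, in no open ball, with $f_x$ deficient?
\end{enumerate}
Both are finite problems modulo $M$. In (ii) only heights $a\le h^2$ matter, since $h^2f_x\in L(M)$ and $r\cdot f_x\ge-1/a$. By Lemma \ref{cover}, a positive answer to either question decides whether $M$ is good.

If $M$ is not good, (ii) eventually holds. Suppose $M$ is good. The simple roots have bounded height, since the group of the chamber fixes $e$ and has finitely many orbits on them \cite[Chapter 8, \S4]{Hu16}. For rational $x\in\Delta$, either a simple root separates $f_x$ from $e$, or $f_x$ is a full cusp of the chamber. In the second case it is orthogonal to a simple root of positive height. So (i) eventually holds.
\end{proof}

We turn to Theorem \ref{main2}. A deficient cusp requires $n\ge3$.

\subsection*{Case $n=3$}
Here $M=[2t]$ with $t\ge2$. By Lemma \ref{descent}, $t\le25$, and $t\equiv1\bmod p$ whenever $t>p^2$. Taking $p=2,3,4$ gives
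$$t\in\{2,3,4,5,7,9,13,25\}.$$
For $t\le4$, every $k\mid2t$ occurs by \eqref{radius}. For $t>4$, the number $k$ divides both $2t$ and $(t-3)/2$. So $k=1$, or $(t,k)=(7,2)$ or $(9,3)$.

Identify $M$ with $\Z$. A ball of height $a$ has radius $1/(a\sqrt t)$. For $t=5,7,9$, the roots of heights $1$ and $2$ lie in $L(M,k)$ and their closed balls cover. For $t=13,25$, the closed balls centered at $0,\frac14,\frac13,\frac12$ cover $[0,\frac12]$. We obtain $18$ lattices.

By Lemma \ref{tight}, a tight lattice $[2t]$ therefore has $t$ in
$$\Theta=\{1,2,3,5,7,13\}.$$

\subsection*{Case $n=4$}
Write $q=t_1x^2+\beta xy+t_2y^2$ with $0\le\beta\le t_1\le t_2$. Put $t_3=t_1+t_2-\beta$, $t_4=t_1+t_2+\beta$ and $D=\det M$. We denote $M$ by $(t_1,t_2,t_3)$. These are the values of $q$ on the sides of a Delaunay triangle, and $\mu(M)=2t_1t_2t_3/D$. The minima on the nonzero classes modulo $2$ are $t_1,t_2,t_3$, and modulo $3$ they are $t_1,\dots,t_4$. For primitive $v\in M$, the primitive dual vector orthogonal to $v$ has norm $2q(v)/D$. So Lemma \ref{descent}(1) gives
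\begin{equation}\label{star}
4q(v)<D\quad\Longrightarrow\quad q(v)\in\Theta .
\end{equation}

Let $t_1=1$. Lemma \ref{torsion}(1) leaves $(1,t,t+1)$ with $t=2,3,4$, and $(1,t,t)$ with $t=2,3,4,5,7$. In $(1,4,4)$ consider the hole $x=(4,7)/15\in M^*$, at squared distance $32/15$ from $M$. A root $r$ of height $a$ has $r\cdot f_x\equiv a/15\bmod\Z$. If $r\perp f_x$, then $ax\in M$, so $f_x$ is deficient. If $-1/a\le r\cdot f_x<0$, then $a=1$ or $14$. Thus $ax\equiv\pm x\bmod M$, which is too far from $M$. This excludes $(1,4,4)$.

Let $t_1\ge2$. Then $D-4t_3=4(t_1-1)(t_2-1)-(\beta-2)^2$ is positive, except for $(2,2,4)$. So in all other cases $t_1,t_2,t_3\in\Theta$. Lemma \ref{torsion} requires $t_4\le8$, or $t_4\equiv1\bmod3$, or $t_4=9$ and $t_2=t_3$. Eleven triples satisfy these conditions. Two of them, $(5,5,7)$ and $(3,13,13)$, represent $19$ and violate \eqref{star}. Altogether $17$ lattices remain:
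\begin{align*}
\mu\le2:\quad&(1,2,2),\ (1,2,3),\ (1,3,3),\ (1,3,4),\ (2,2,2),\\
&(2,2,3),\ (2,2,4),\ (2,3,3),\ (3,3,3);\\
\mu>2:\quad&(1,4,5),\ (1,5,5),\ (1,7,7),\ (2,3,5),\\
&(2,5,5),\ (2,5,7),\ (3,3,5),\ (3,7,7).
\end{align*}
For the first nine, every $k$ dividing $\gcd(2t_1,\beta,2t_2)$ occurs by \eqref{radius}. For the last eight $k=1$, because either this gcd is $1$, or some $t_i=5$ and Lemma \ref{torsion} applies.

It remains to cover the Delaunay triangle in the last eight cases. The midpoints of the sides with $t_i\ge5$ are centers of roots of height $2$. Join the midpoint of a longest side to the other such midpoint, if there is one, and to the opposite vertex. For $(3,7,7)$, omit the last segment and instead cone the trapezoid from the centroid of the triangle, which is a center of height $3$. By \eqref{prod}, the products of the three roots at the corners of each small triangle are, in some order,
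$$(0,0,j)\text{ with }|j|\le2,\quad(0,1,\pm1),\quad(1,1,\pm1)\quad\text{or}\quad(-1,1,2).$$
Each Gram matrix is negative semidefinite, so the three roots are orthogonal to some $z\ne0$ with $z^2\ge0$. Since the centers are not collinear, $z\cdot e\ne0$. We may thus take $z=f_x+ce$ with $x\in M_\R$ and $c\ge0$. Then $x$ lies in all three closed balls, which therefore cover the triangle of their centers. By Lemma \ref{cover} we obtain $24$ lattices in all.

\subsection*{Case $k>1$ and $n\ge5$}
As $m=\rk M\ge3$, some nonzero class modulo $2$ has even $q$. It has $t=2$ or $4$, so $k\mid8$. Thus all inner products are even, and $q$ is constant modulo $4$ on each class. By Lemma \ref{torsion}, the nonzero values of $t$ lie in $\{1,2,3,4,7,11,15,\dots\}$. The roots split off, so $M=A_1^j\oplus N$ with $N\ne0$ rootless.

Let $j\ge1$. For a nonzero class of $N$, all of $t,t+1,\dots,t+j$ occur in $M$, so $t+j\le4$. The class has only one pair of shortest vectors, since otherwise a half-sum or half-difference would be a root. If $t+j=4$ for some class, Lemma \ref{torsion}(2) gives $\rk N=1$, so $M=A_1^2\oplus[4]$. Otherwise $j=1$ and $t=2$ on all nonzero classes of $N$, so $M=A_1\oplus A_2(2)$.

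Let $j=0$. The classes with even $q$ form a subspace $V$ of codimension at most one, with the quadratic form $q/2\bmod2$. If some $q(w)$ is odd, then $q(w+y)\equiv q(w)\equiv3\bmod4$ for $y\in V$, so this form is additive. Whether or not such a $w$ exists, the form has a nontrivial zero, which is a class with $t=4$.

This class has $m$ independent shortest vectors $v_i$. For $i\neq i'$ the values $q((v_i\pm v_{i'})/2)$ sum to $4$, so both equal $2$. Hence $M\supseteq D_m(2)$, where $D_3=A_3$. On $D_m(2)$ the form $q/2$ is not additive modulo $2$. So $M(\frac12)$ is even, and equals $D_m$ or $D_m^+$. For $m\ge5$, the class of $(1,1,1,1,0,\dots,0)$ violates Lemma \ref{torsion}(2) unless $M(\frac12)=E_8$.

Thus $M$ is $A_1^2\oplus[4]$, $A_1\oplus A_2(2)$, $A_3(2)$, $D_4(2)$ or $E_8(2)$, and $k=2$. All five occur by \eqref{radius}.

\subsection*{Case $n\ge11$}
Now $k=1$. Every K3 surface of Picard number $20$ has positive entropy \cite[Theorem 1.6]{Og07}, so $9\le m=\rk M\le17$. We name a genus by any of its members $M$, and call it admissible if $L(M)$ is.

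\smallskip
\noindent\emph{Step 1: $2$-elementary lattices.}
We use the following result of Nikulin \cite[\S4]{Ni81}, \cite{Ni20} on $2$-elementary N\'eron--Severi lattices with $n\ge11$. The automorphism group is finite if $n+l\le18$ or $(n,l)=(19,1)$. For the ten lattices with $n+l=20$ and $n\le18$, it is infinite and preserves an elliptic pencil.

Since $n+l$ is even, only $n+l=22$ remains. If $l\ge4$, an overlattice of index $2$ is one of those ten, contradicting Lemma \ref{over}. If $(n,l)=(19,3)$, add $A_1$ to the two good lattices of rank $16$ just found. The results are non-isometric and lie in the genus of $M$, so the genus test excludes it.

\smallskip
\noindent\emph{Step 2: forms with a short value.}
Let $M$ be good and let $A_M$ have a short value. By Lemma \ref{meyer} there is a primitive short $\lambda$, and Theorem \ref{tight8} applies to $\lambda^\perp$.

Suppose $M\supset E_8$. Then $M=E_8\oplus N$ and $N=T+\Z v$, where $T=0,A_1$ or $A_2$, and $v$ is shortest with $\lambda\cdot v=1$. Since $t$ takes the values $1$ and $2$ on $E_8$, Lemma \ref{torsion} gives $t\le3$ on $N$. So $q(v)=t(v)\in\{2,3\}$. If $q(v)=3$, no root $\alpha\in T$ is orthogonal to $v$, as otherwise $t(v+\alpha)=4$. This leaves
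$$N=[4],\quad[6],\quad A_1\oplus[4],$$
and four further lattices, with $(\rk N,\det N)=(2,7),(2,11),(3,10),(3,12)$. The last one is $A_2\oplus[4]$. In these four cases the genus of $M$ also contains $D_9^\sharp$, $(A_2E_7)^\sharp$, $(A_1D_9)^\sharp$, $(A_3E_7)^\sharp$ respectively; in the last case both forms take the value $2/3$. The genus test excludes them.

Suppose $M\not\supset E_8$. Every primitive short vector then has complement $E_7^\sharp$, of determinant $5$, and so has norm $\delta=5/\det M$. The dual vector $\lambda'$ of $E_7^\sharp$ of norm $2/5$ extends to a primitive $\lambda'+c\lambda\in M^*$ with $c\in\{0,\pm\frac15,\pm\frac25\}$. This vector is short, so $\frac25+c^2\delta=\delta$ and $\det M=25(1-c^2)/2$. Hence $\det M=12$ and $\delta=5/12$, and the genus is $A_2D_7$.

\smallskip
\noindent\emph{Step 3: forms without short values.}
We claim that an admissible genus with $9\le m\le17$ and no short value is $2$-elementary, or is $A_2E_8$ or $A_3E_8$, or is one of
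\begin{equation}\label{fourteen}
\begin{gathered}
RE_8\ \text{ with }\ R=A_1A_2,\ A_4,\ A_2^2,\ A_1A_3,\ D_5,\ A_5,\ E_6,\ D_7;\\
A_1A_2E_6,\quad A_2^2E_6,\quad A_2D_8,\quad A_3D_8,\quad A_3D_7,\quad(A_1E_7)^\sharp .
\end{gathered}
\end{equation}
The last lattice has form $\fq{5/8}$. Step 4 exhibits, independently of this step, a deficient lattice in each genus \eqref{fourteen}. The genera $A_2E_8$ and $A_3E_8$ contain none. Indeed, their members are complements of $E_6$ or $D_5$ in $E_8^2$ or $D_{16}^+$, namely $A_2E_8$, $A_3E_8$ and $D_{11}$.

A cyclic block of odd order $p^j$ takes the value $2c/p^j$, where $c$ is $1$ or the least nonresidue modulo $p$. The latter is less than $\sqrt p+1$, and inspection of $p\le23$ then shows that $4c\ge p^j$ forces $p^j\le7$. For $j\ge2$, the block $\fq{c/2^j}$ takes every value $c'/2^j$ with $c'\equiv c\bmod8$. The blocks $\uu_{2^j},\vv_{2^j}$ take the value $2^{1-j}$. So the only possible blocks are
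\begin{gather*}
\fq{\tfrac12},\ \fq{\tfrac32},\ \uu_2,\ \vv_2,\ \fq{\tfrac34},\ \fq{\tfrac54},\ \fq{\tfrac74},\ \uu_4,\ \vv_4,\ \fq{\tfrac58},\ \fq{\tfrac78},\\
\fq{\tfrac23},\ \fq{\tfrac43},\ \fq{\tfrac45},\ \fq{\tfrac67}.
\end{gather*}
Adding values gives the following restrictions.
\begin{itemize}
\item The block $\fq{6/7}$, with values $\frac67,\frac{10}7,\frac{12}7$, admits no further summand.
\item A complement of $\fq{4/5}$ avoids $(\frac45,\frac{17}{10})$, so it is $0$, $\fq{1/2}$ or $\fq{2/3}$.
\item A complement of $\fq{2/3}$ avoids $(\frac43,\frac{11}6)$.
\item A complement of $\fq{4/3}$ avoids $(\frac23,\frac76)$.
\end{itemize}

Let $M$ be maximal, so that $A_M$ is anisotropic. The anisotropic $2$-elementary forms are those of
\begin{equation}\label{eight}
0,\ A_1,\ A_1^2,\ A_1^3,\ D_4,\ A_1D_4,\ D_6,\ E_7 .
\end{equation}
Any other anisotropic $2$-part is $\fq{c/4}$ plus at most one block of order $2$. The $3$-part is $0$, $\fq{2/3}$, $\fq{4/3}$ or $\fq{2/3}^2$. So a genus which is not $2$-elementary is $RE_8$, with $R$ among
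\begin{gather*}
A_3,\ D_5,\ D_7,\ A_1A_3,\ A_1D_5;\quad A_2,\ A_1A_2,\ A_1^2A_2,\ A_2D_4,\ A_2A_3,\ A_2D_5;\\
E_6,\ A_1E_6,\ A_5;\quad A_2^2,\ A_1A_2^2;\quad A_4,\ A_1A_4,\ A_2A_4;\quad A_6 .
\end{gather*}

Let $M$ be non-maximal. For an overlattice $M_1$ of prime index $p$, the lattice $L(M_1)$ has no deficient cusp. This follows from Lemma \ref{over} if $L(M)$ has one, and is clear otherwise. By induction on the determinant, $M_1$ is $2$-elementary or lies in the genus $A_2E_8$ or $A_3E_8$.

If $p=3$, then $A_M=A_{M_1}\oplus\fq{2/3}\oplus\fq{4/3}$. The restrictions leave $A_1A_2E_6$, $A_2^2E_6$, $A_2E_6E_8$ and $A_1A_2E_6E_8$. If $p=2$ and $M_1$ is not $2$-elementary, then $A_M$ is $\fq{2/3}$ or $\fq{3/4}$ plus a $2$-elementary form of order $4$ and signature $0$. (For $\fq{3/4}$, use that the length is odd.) The value $3/2$ is forbidden, so this form is $\uu_2$. We get $A_2D_8$ and $A_3D_8$.

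In the remaining case $A_M$ is a $2$-group and all overlattices of index $2$ are $2$-elementary. Assume that $M$ is not. Write $A_M=B\oplus C$, where $C$ collects the blocks of exponent $2$. We have $|2B|\le4$. An isotropic element of order $2$ with nonzero $C$-component lies in a $2$-elementary orthogonal summand, and would give an overlattice which is not $2$-elementary. Hence $C$ is anisotropic and $B$ is isotropic. There are three possibilities.
\begin{itemize}
\item $B=\fq{c/4}\oplus\fq{c'/4}$. Then $c,c'\in\{3,7\}$, and $B$ takes the values $\frac34$ and $\frac74$. It also takes the value $1$ on an element of order $2$. So $C=0$, and we get $A_3D_7$ and $A_3^2E_8$.
\item $B=\fq{5/8}$ or $\fq{7/8}$. Then $C=0$ or $\vv_2$. We get $A_7D_4$, $A_7E_8$, and $(A_1E_7)^\sharp\oplus R$ with $R=0,D_4,E_8$.
\item $B=\uu_4$ or $\vv_4$. These are the forms of $N_u=A_7^\sharp$ and of the overlattice $N_v$ of index $3$ of $E_6\oplus A_2(4)$, whose root system is $E_6$. We get $N_u\oplus R$ and $N_v\oplus R$, where $R$ is $E_8$, $A_1E_8$ or a nonzero lattice in \eqref{eight}.
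\end{itemize}

We now exclude the candidates that are not in the claim.

(i) The lattices $(A_1E_7)^\sharp$, $N_u$ and $N_v$ have overlattices of index $2$, hence a nonzero class with $4\mid t$. Each nonzero summand $R\ne A_1$ attached to them above has a class with $t=2$. So these sums violate Lemma \ref{torsion}. So do $A_1\oplus D_{10}^\sharp$ and $A_2\oplus D_{10}^\sharp$, because $(2,0,\dots,0)+2\tau\in D_{10}^\sharp$ has $t=5$. This removes $A_1^2A_2E_8$ and $A_1A_2^2E_8$.

(ii) Adding the generator of $\fq{1/2}$ to both generators of $\uu_4$ shows that $\uu_4\oplus\fq{1/2}\cong\vv_4\oplus\fq{1/2}$. So $N_u\oplus A_1$ and $N_v\oplus A_1$ fail the genus test. The genus $A_6E_8$ contains $(A_2D_{11})^\sharp$ and $(E_6E_7)^\sharp$. The genera $A_1A_4E_8$, $A_1D_5E_8$, $A_1E_6E_8$ contain both $A_1\oplus D_j^\sharp$ and $(D_{j-6}E_7)^\sharp$, for $j=11,12,13$ respectively. These all fail the genus test, and hence so does $A_1^2E_6E_8$. Lemma \ref{A2} then removes $A_2A_4E_8$, $A_2D_5E_8$, $A_2E_6E_8$ and $A_1A_2E_6E_8$.

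(iii) Five genera remain. For $RE_8$ let $K$ be the complement of a primitive copy of $R$ in $E_8$, and for $A_7D_4$ let $K=D_4\oplus[8]$. The complement of any primitive copy of $K$ in $E_8^2$ lies in the given genus. Each line below splits the form $q$ of $K$ into two parts. Realizing one part in each copy of $E_8$ gives a primitive embedding.
$$\begin{array}{l|l|l}
\text{genus}&\text{splitting of }q&\text{roots of }K^\perp\\ \hline
A_2A_3E_8&(x^2+y^2+z^2+xz+yz)+z^2&D_5E_7\\
&(x^2+xz+z^2)+(y^2+yz+z^2)&E_6^2\\
A_2D_4E_8&(x^2+y^2)+(x+y)^2&D_6E_7\\
&(x^2+xy+y^2)+(x^2+xy+y^2)&E_6^2\\
A_3^2E_8&(x^2+y^2)+(x^2+y^2)&D_6^2\\
&(x^2+xy+y^2)+(x^2-xy+y^2)&E_6^2\\
A_7E_8&z^2+3z^2&A_1E_6E_7\\
&2z^2+2z^2&D_7^2\\
A_7D_4&(q_{D_4}+z^2)+3z^2&A_1^4E_6\\
&(q_{D_4}+3z^2)+z^2&A_1E_7
\end{array}$$
All these complements are deficient, so the genus test proves the claim.

\smallskip
\noindent\emph{Step 4: the remaining $18$ genera occur.}
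These are the four genera of Step 2 and the fourteen in \eqref{fourteen}. The lattice $E_8\oplus[4]$ is good by \eqref{radius}.

The complements in $D_{16}^+$ of $A_2$, $A_2^2$, $A_2^3$ and $A_2A_5$ have root systems $D_{13}$, $D_{10}$, $D_7$ and $D_7$. They are deficient members of the genera $E_6E_8$, $A_2^2E_8$, $A_2^2E_6$ and $A_1A_2E_6$. For the first three, \cite[Theorem 3.3]{AS08} gives a K3 surface with N\'eron--Severi lattice $L(M)$ and an automorphism $\sigma$ of order $3$, acting trivially on $L(M)$, whose fixed locus contains exactly one curve of genus one. We argue as Nikulin does for involutions. Commutators with $\sigma$ act trivially on $L(M)$ and on $H^{2,0}$, so $\sigma$ is central. Every automorphism therefore preserves that curve and has zero entropy. Lemma \ref{A2} then gives $A_1A_2E_6$.

The other thirteen genera come from seven diagrams. We label the fiber roots as follows. In $\tE_7$ there is a chain $y_0,\dots,y_6$ branching at $y_3$, and in $\tE_8$ a chain $y_0,\dots,y_7$ branching at $y_5$. In $\tD_j$ there is a chain $c_1,\dots,c_{j-3}$, with leaves $d,d'$ at $c_1$ and $s,s'$ at $c_{j-3}$. The $i$th copy of $A_1=\Z\alpha_i$ gives nodes $a_i,b_i$. Put $\omega=\frac12\sum\alpha_i$. Let $g$ be a deep hole of the other component which is a vertex of its alcove, with $g=(\frac12,\dots,\frac12)$ for $D_{10}$. The first three diagrams are finite.
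\begin{itemize}
\item[(A)] $M=E_8A_1^3$. Take $P$ of height $1$ at $0$, and $r$ of height $2$ at $g+\omega$. Then $P$ is joined to $y_0$ and the $a_i$. The node $r$ is joined to $y_7$, and doubly to the $b_i$.
\item[(B)] $M=E_7A_1^5+\Z(g+\omega)$. Take $P,P'$ of height $1$ at $0$ and $g+\omega$. Then $P$ is joined to $y_0$ and the $a_i$, and $P'$ to $y_6$ and the $b_i$.
\item[(C)] $M=D_{10}A_1^3+\Z(g+\omega)$. Take $P,P'$ as in (B), with $d,s$ in place of $y_0,y_6$. Add $r,r'$ of height $2$ at $\varepsilon_1+\omega$ and $g-\varepsilon_{10}$, where the $\varepsilon_i$ are the coordinate vectors. Then $r$ is doubly joined to $d'$ and the $b_i$, and $r'$ to $s'$ and the $a_i$.
\end{itemize}
The only product exceeding $2$ is $r\cdot r'=6$ in (C). But $r+r'-2P-2P'=2(\varepsilon_1-\varepsilon_{10};0,2)$ is positive on $Q$. So condition (a) of Lemma \ref{diagram} holds.

The other four diagrams belong to $M=R^\sharp$ with $R=D_{11},A_1D_{11},D_{12},E_7^2$. Take the roots $P_j$ $(j\in\Z)$ of height $1$, where $P_j$ is centered at the point of $M\cap\Delta$ with $\tau$-coordinate $j$. If $(x;1,b)\in Q$ is orthogonal to $P_i$ and $P_j$, their centers $p_i,p_j$ are both nearest lattice points to $x$. Suppose $i-j\ge3$. There is $w\in M$ with $\tau$-coordinate $2$ whose $R$-component has norm at most $1$ and nonnegative product with $p_i-p_j$. Then $w\cdot(p_i-p_j)-w^2\ge2\tau^2-1>0$, so $p_i-w$ or $p_j+w$ is nearer to $x$, a contradiction.

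Hence, up to symmetry, only $P_0,P_1,P_2$ occur in $S\cap z^\perp$. Their edges are listed below, with primes marking the second $\tE_7$. All are simple, so (a) holds.
$$\begin{array}{l|ccc}
R&P_0&P_1&P_2\\ \hline
D_{11}&d,P_2&s&d',P_0\\
A_1D_{11}&d,a_1&s,b_1&d',a_1\\
D_{12}&d&s&d\\
E_7^2&y_0,y_0'&y_6,y_6'&y_0,y_0'
\end{array}$$

We check (b). A connected affine diagram is a double edge, a cycle, or a tree with one or two branch nodes. It cannot consist of fiber roots alone, because $z\cdot e=1$. Going through the double edges, cycles and branch nodes shows that, up to symmetry, each one is a component of a subdiagram in the following table. Parentheses give the branch nodes or the double edge.
$$\begin{array}{l|l}
\text{(A)}&\tD_4(P)+\tE_7(y_5),\quad\tD_{10}(P,y_5)+\tA_1(r,b_i)\\[2pt]
\text{(B)}&\tD_4(P)+\tE_8(y_3),\quad\tD_4(P)+\tD_8(y_3,P'),\quad\tD_{12}(P,P')\\[2pt]
\text{(C)}&\tD_4(P)+\tE_8(c_7)+\tA_1(r,d'),\quad\tD_6(P,c_1)+\tE_7(c_7),\\
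&\tD_{12}(P,c_7)+\tA_1(r,b_i)\\[2pt]
D_{11}^\sharp&\tA_4+\tE_8(c_8)\\[2pt]
(A_1D_{11})^\sharp&\tA_5+\tE_8(c_8),\quad\tE_6(c_1)+\tE_7(c_8)\\[2pt]
D_{12}^\sharp&\tD_5(d,c_1)+\tE_8(c_9),\quad\tD_{13}(d,c_9)\\[2pt]
(E_7^2)^\sharp&\tA_3+\tD_{12}(y_3,y_3'),\quad\tD_7(y_0,y_3)+\tE_8(y_3'),\\
&\tA_{15},\quad\tD_{15}(y_0,y_3')
\end{array}$$
Every entry has rank $\rk M$, so the closed balls cover $\Delta$ in all seven cases. By Lemma \ref{cover}, the last four lattices are good. Their genera are $A_4E_8$, $A_5E_8$, $D_5E_8$ and $D_7E_8$.

Finally, in (A), (B) or (C), partition the $\alpha_i$ into blocks of sizes $w_j$, with sums $u_j$. Let $M'\subset M$ consist of the vectors whose $\alpha$-coordinates are constant on each block. All the roots $P,P',r,r'$ lie in $L(M')$. Their closed balls cover the product of the alcove of the large component with $\prod_j[0,u_j/2]$, since this set lies in $\Delta$. The reflections in its walls preserve $M'$, and its images fill $M'_\R$. So $M'$ is good whenever some $w_j>1$.

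The partitions $(3)$ and $(2,1)$ give $E_8\oplus[6]$ and $A_1E_8\oplus[4]$ in (A). In (C) they give $D_{10}^\sharp$ and $(A_1D_{10})^\sharp$, of genera $A_1A_2E_8$ and $A_1A_3E_8$. In (B), the dual of $M'$ consists, modulo $E_7$, of the vectors $\nu_0g+\sum\nu_ju_j/(2w_j)$ with integers $\nu_j$ such that $\nu_0+\sum\nu_j$ is even. Their norms are $\frac32\nu_0^2+\sum\nu_j^2/(2w_j)$, which gives:
$$\begin{array}{l|ccccc}
\text{partition}&(4,1)&(3,2)&(3,1,1)&(2,2,1)&(2,1,1,1)\\ \hline
A_{M'}&\fq{\frac58}&\fq{\frac5{12}}&\fq{\frac23}\oplus\uu_2&\fq{\frac34}\oplus\fq{\frac74}&\fq{\frac34}\oplus\uu_2\\[2pt]
\text{genus}&(A_1E_7)^\sharp&A_2D_7&A_2D_8&A_3D_7&A_3D_8
\end{array}$$
All $18$ genera thus occur. With Step 1 there are $28$ lattices of rank at least $11$, and Theorem \ref{main2} follows. \qed

\appendix
\section{The $75$ lattices}

The lattice $L(M,k)$ has rank $n=\rk M+2$ and absolute determinant $k^2\det M$. The $22$ lattices with $k>1$ are given in this normal form, not in the bases chosen in \cite{Yu}.

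\subsection*{$n=3$ ($18$ lattices)}
These are $L([d],k)$ with $d=4,6,8$ and $k\mid d$; with $d=10,14,18,26,50$ and $k=1$; and with $(d,k)=(14,2),(18,3)$.

\subsection*{$n=4$ ($24$ lattices)}
These are $L(M,k)$ for the following $M=(t_1,t_2,t_3)$.
$$\begin{array}{l|l}
k&M\\ \hline
1&(1,2,2),\ (1,3,3),\ (1,4,5),\ (1,5,5),\ (1,7,7),\ (2,2,3),\\
&(2,3,5),\ (2,5,5),\ (2,5,7),\ (3,3,5),\ (3,7,7)\\
1,2&(1,2,3),\ (1,3,4),\ (2,2,2),\ (2,3,3)\\
1,3&(3,3,3)\\
1,2,4&(2,2,4)
\end{array}$$

\subsection*{$5\le n\le10$ and $k>1$ ($5$ lattices)}
These are $L(M,2)$ with
$$M=A_1^2\oplus[4],\quad A_1\oplus A_2(2),\quad A_3(2),\quad D_4(2),\quad E_8(2).$$

\subsection*{$n\ge11$ ($28$ lattices)}
These are $L(M)$ for $M$ in the following genera. The sign $\sim$ gives the representative used in \cite{Yu}.
$$\begin{array}{l|l}
n&M\\ \hline
11&E_8\oplus[4]\sim D_9,\ \ E_8\oplus[6],\ \ (A_1E_7)^\sharp,\ \ A_2D_7,\ \ A_1A_2E_6,\ \ A_1\oplus E_8(2)\\
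12&A_1E_8\oplus[4]\sim A_1D_9,\ \ A_2D_8,\ \ A_3D_7,\ \ A_2^2E_6,\ \ A_1^6D_4\\
13&A_1A_2E_8,\ \ A_3D_8\sim D_4D_7,\ \ A_1^3D_4^2\\
14&A_4E_8,\ \ A_1A_3E_8\sim A_1D_{11},\ \ A_2^2E_8\sim E_6^2,\ \ D_4^3,\ \ A_1^4D_8\\
15&D_5E_8\sim D_{13},\ \ A_5E_8,\ \ A_1^3D_{10}\\
16&E_6E_8,\ \ A_1^2D_{12}\\
17&D_7E_8\sim D_{15},\ \ A_1D_{14}\\
18&D_{16},\ \ A_1E_7E_8
\end{array}$$
The lattice $L((A_1E_7)^\sharp)$ is the entry of rank $11$ and determinant $8$ in \cite{Yu}.

\end{document}
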